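\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of weak-strong uniqueness]{A short proof of weak-strong
uniqueness for the inhomogeneous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76D03; 76D05}
\keywords{Variable density, Leray--Hopf solutions, weak-strong uniqueness,
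relative energy}

\begin{document}

\begin{abstract}
Crin-Barat, \v{S}kondri\'c and Violini proved that a Leray--Hopf solution of the
inhomogeneous Navier--Stokes equations in $\R^2$ or $\R^3$ agrees with any strong
solution having the same data, provided the initial density lies between two
positive constants. We give a short, self-contained proof. The density of the weak
solution is bounded from below only after averaging over large balls. This takes a
single test function and removes the DiPerna--Lions theory from the argument.
Lebesgue exponents adapted to the time weight of the strong solution then give all
the estimates, in both dimensions at once.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The model and earlier work}
An incompressible fluid in $\R^d$, $d\in\{2,3\}$, with viscosity $\nu>0$, density
$\rho\ge0$, velocity $u$ and pressure $P$ is governed by
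\begin{equation}\label{eq:ns}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)-\nu\Delta u+\nabla P=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Global solutions of finite energy go back to Kazhikhov \cite{Ka}, Simon \cite{Si}
and Lions \cite{Li}. For densities that are merely bounded above and below, strong
solutions with $u_0\in H^\eta$, $\eta>d/2-1$, were constructed by Paicu, Zhang and
Zhang \cite{PZZ} and by Chen, Zhang and Zhao \cite{CZZ}, under a smallness
condition if $d=3$.

Weak-strong uniqueness was studied under other hypotheses by Germain \cite{Ge},
Danchin and Wang \cite{DW}, and Prange and Tan \cite{PT}. Crin-Barat,
\v{S}kondri\'c and Violini \cite{CSV} established it between the class of
\cite{PZZ,CZZ} and the whole Leray--Hopf class. Since then, Hao, Shao, Wei and Zhang
\cite{HSWZ} have obtained uniqueness at critical regularity, and \v{S}kondri\'c
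\cite{Sk} has extended their planar result to all Leray--Hopf solutions. For density
patches, see \cite{HSWZp,SV,Vi}.

\subsection{Aim of the paper and notions of solution}
Our aim is to reprove the theorem of \cite{CSV} by simpler means. The data satisfy
\begin{equation}\label{eq:data}
0<c_0\le\rho_0\le C_0<\infty\quad\text{a.e.},\qquad u_0\in L^2_\sigma.
\end{equation}
The index $\sigma$ marks divergence-free fields, and $\norm{\cdot}_m$ is the norm of
$L^m(\R^d)$. An integral without limits is taken over $\R^d$ with respect to $x$.

\begin{definition}[Leray--Hopf solution]\label{def:weak}
A pair $(\rho,u)$ with $0\le\rho\in L^\infty((0,\infty)\times\R^d)$ and
$u\in L^2_\loc((0,\infty)\times\R^d)$ is a \emph{Leray--Hopf solution} with data
$(\rho_0,u_0)$ if the following hold.
\begin{itemize}
\item[(i)] $\sqrt\rho\,u\in L^\infty(0,\infty;L^2)$,
$\nabla u\in L^2(0,\infty;L^2)$ and $\dive u=0$.
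\item[(ii)] For each $\varphi\in C_c^\infty([0,\infty)\times\R^d)$ and every $t\ge0$,
\begin{equation}\label{eq:mass}
\int(\rho\varphi)(t)=\int\rho_0\varphi(0)
+\int_0^t\!\!\int\rho\,(\partial_s\varphi+u\cdot\nabla\varphi)\dd s.
\end{equation}
For each $\psi\in C_{c,\sigma}^\infty([0,\infty)\times\R^d)$ and almost every $t>0$,
\begin{equation}\label{eq:mom}
\int(\rho u\cdot\psi)(t)=\int\rho_0u_0\cdot\psi(0)
+\int_0^t\!\!\int\big(\rho u\cdot(\partial_s\psi+u\cdot\nabla\psi)
-\nu\nabla u:\nabla\psi\big)\dd s.
\end{equation}
\item[(iii)] For almost every $t>0$,
\begin{equation}\label{eq:energy}
\frac12\int(\rho|u|^2)(t)+\nu\int_0^t\norm{\nabla u}_2^2\dd s
\le\frac12\int\rho_0|u_0|^2.
\end{equation}
\end{itemize}
\end{definition}

Item (ii) is the time-integrated form of the distributional equations, obtained by
multiplying the test functions by cut-offs in time. As in \cite{CSV}, $\rho$ denotes
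the representative that is weakly-$*$ continuous in time.

\begin{definition}[Strong solution]\label{def:strong}
A Leray--Hopf solution is \emph{strong} on $(0,T^*)$, $0<T^*\le\infty$, if for each
$T<T^*$ there is $\eta>d/2-1$ such that
\begin{equation}\label{eq:strong}
\begin{gathered}
\esssup_{0<t<T}\big(t^{1-\eta}\norm{\nabla u}_2^2
+t^{2-\eta}\norm{\nabla^2u}_2^2\big)<\infty,\\
\int_0^T\Big(t^{1-\eta}\big(\norm{\sqrt\rho\,\partial_tu}_2^2
+\norm{\nabla^2u}_2^2\big)+t^{2-\eta}\norm{\nabla\partial_tu}_2^2\Big)\dd t<\infty.
\end{gathered}
\end{equation}
We then write $\dot u=\partial_tu+u\cdot\nabla u$.
\end{definition}

\subsection{Main result}
We prove the following statement, which is \cite[Theorem 1.5]{CSV}. Our numbering
of that paper follows its arXiv version of April 2024.

\begin{theorem}[Weak-strong uniqueness]\label{thm:main}
Let $d\in\{2,3\}$, and let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be Leray--Hopf
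solutions of \eqref{eq:ns} with the same data \eqref{eq:data}. If $(\rho_2,u_2)$ is
strong on $(0,T^*)$, then $\rho_1=\rho_2$ and $u_1=u_2$ almost everywhere in
$(0,T^*)\times\R^d$.
\end{theorem}

\begin{remark}
The bounds \eqref{eq:strong} are among those required in
\cite[Definition 1.4]{CSV}, since the weight $\min\{1,t\}$ used there is comparable
to $t$ on $(0,T)$. No lower bound on either density is assumed for $t>0$. The
factors $\frac12$ in \eqref{eq:energy} are missing from
\cite[Definition 1.1]{CSV} by a misprint: the proof of \cite[Lemma 4.1]{CSV} uses
\eqref{eq:energy}.
\end{remark}

\subsection{Strategy of proof and choice of exponents}\label{sec:strategy}
Put $\delta\rho=\rho_1-\rho_2$ and $\delta u=u_1-u_2$. As in \cite{CSV}, we estimate
the relative energy $\frac12\int\rho_1|\delta u|^2$, and the difficult term is
$\int\delta\rho\,\dot u_2\cdot\delta u$. We regard $\delta\rho(t)$ as a bilinear form
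on $H^1\times H^1$ and bound its norm by $Ct^{1-\eta/2}$ times the energy norm of
$\delta u$. This is exactly the weight that puts $\dot u_2$ in $L^2(0,T;H^1)$, so
Gr\"onwall's lemma applies. In this scheme the unweighted $L^2$ norm of $\delta u$
occurs only as part of its $H^1$ norm. It can therefore be controlled with the help
of the dissipation, and a pointwise lower bound on $\rho_1$ is unnecessary.

The following choices are in force throughout. Fix $T<T^*$. Constants $C$ may depend
on $T$, $\nu$, the exponents and the solutions, but not on $t\in[0,T]$. Decreasing
$\eta$ preserves \eqref{eq:strong}, so we assume $\eta\le1$. We fix $\theta$, $p$
and $q$ with
\[
\frac d2-1<\theta<\eta,\qquad p=2+2\theta,\qquad q=2+\frac2\theta.
\]
Then $p>d$, and $q<6$ if $d=3$. Hence
\begin{equation}\label{eq:exp}
\frac1p+\frac1q=\frac12,\qquad
\frac1p=\frac{1-\theta}2+\frac\theta q,\qquad
H^1\hookrightarrow L^q,\qquad W^{1,p}\hookrightarrow L^\infty.
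\end{equation}
In particular $1/p'=1/2+1/q$. For bounded $\rho\ge0$, H\"older's inequality gives
\begin{gather}
\norm f_p\le\norm f_2^{1-\theta}\norm f_q^\theta,\qquad
\norm{\rho f}_p\le C\norm{\sqrt\rho f}_2^{1-\theta}\norm f_{H^1}^\theta,
\label{eq:interp}\\
\norm{\nabla(g\cdot h)}_{p'}\le C\norm g_{H^1}\norm h_{H^1}.\label{eq:product}
\end{gather}
Apart from basic facts on Sobolev spaces, we quote three classical results:
\begin{itemize}
\item $C^\infty_{c,\sigma}(\R^d)$ is dense in $L^2_\sigma$ and in $H^1_\sigma$
\cite[Chapter III]{Ga};
\item the Riesz transforms are bounded on $L^q$ \cite[Chapter II]{St};
\item the Cauchy--Lipschitz theorem \cite{AC}, in the form stated before
Lemma \ref{lem:transport}.
\end{itemize}

\subsection{Comparison with existing proofs}
The proof in \cite{CSV} first shows that $\rho_1\ge c_0$, through a decomposition of
$u_1$ and the DiPerna--Lions theory \cite{DL}. It then estimates $\delta\rho$ in
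$W^{-1,4}$ or $W^{-1,3}$ by mollification and commutator estimates, and it concludes
separately for $d=2$ and $d=3$. The density estimate has since been shortened by
duality with a backward transport equation; see \cite{HSWZ}, and
\cite[Section 2.3]{Vi} and \cite[Section 3.2]{JW} for the form used below. The
arguments of \cite{HSWZ,Sk} reach critical regularity, which we do not attempt.
However, \cite{HSWZ} again separates the two dimensions, and the planar result of
\cite{Sk} takes the pointwise bounds on the weak density from \cite{CSV}.

We claim no novelty for the duality argument, for the relative energy inequality
\cite[Lemma 4.1]{CSV}, or for measuring $\delta\rho$ in a negative norm, an idea of
Hoff \cite{Ho} that was used for \eqref{eq:ns} in \cite{DW}. The bounds of
Appendix \ref{app} are variants of those in \cite{PZZ} and \cite[Appendix B]{CSV}.
Inequalities like \eqref{eq:coercive} are familiar from problems with vacuum
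\cite{Li,DM,PT,HSWZp,SV}, and the mass of a ball is bounded from below in
\cite[Lemma 2.2]{HSWZp}. We prove everything that we use from these papers.

There are two simplifications. First, \eqref{eq:coercive} follows for every
Leray--Hopf solution directly from \eqref{eq:mass}, and it can replace the bound
$\rho_1\ge c_0$. No renormalization, commutator estimate or flow of $u_1$ is then
needed. Second, the exponents \eqref{eq:exp} serve at once for the test functions,
the Lipschitz bound and the density estimate. They remove every distinction between
$d=2$ and $d=3$, and they reduce the final step to one use of the Cauchy--Schwarz
inequality.

\subsection{Outline}
Section \ref{sec:vac} proves \eqref{eq:coercive}. Section \ref{sec:test} supplies
the test functions, and Section \ref{sec:wsu} proves the theorem. Appendix \ref{app}
derives the required bounds on the strong solution, using only
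Lemmas \ref{lem:coercive} and \ref{lem:test}.

\section{No vacuum at large scales}\label{sec:vac}

\begin{lemma}\label{lem:coercive}
Let $(\rho,u)$ be a Leray--Hopf solution with data \eqref{eq:data}. For all
$t\in[0,T]$ and all $f\in L^1_\loc(\R^d)$ with $\nabla f\in L^2$,
\begin{equation}\label{eq:coercive}
\norm f_{H^1}\le C\big(\norm{\sqrt{\rho(t)}f}_2+\norm{\nabla f}_2\big).
\end{equation}
In particular, $u\in L^2(0,T;H^1_\sigma)$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, supported in the unit ball and of integral one, and set
$\chi_R=R^{-d}\chi(\cdot/R)$. Testing \eqref{eq:mass} with $\chi_R(x-\cdot)$ gives
\[
(\chi_R*\rho(t))(x)\ge c_0-TR^{-1-d/2}\norm{\nabla\chi}_2
\norm{\rho u}_{L^\infty(0,T;L^2)}\ge\frac{c_0}2
\]
for all $x\in\R^d$ and $t\le T$, once $R$ is fixed large enough. By Tonelli's theorem
and the bound $\norm{f(\cdot+h)-f}_2\le|h|\norm{\nabla f}_2$,
\[
\frac{c_0}2\norm f_2^2
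\le\int_{\R^d}\chi_R(h)\int_{\R^d}\rho(t,y)|f(y+h)|^2\dd y\dd h
\le2\norm{\sqrt{\rho(t)}f}_2^2+2R^2\norm\rho_{L^\infty}\norm{\nabla f}_2^2.\qedhere
\]
\end{proof}

\section{Admissible test functions}\label{sec:test}

\begin{lemma}\label{lem:test}
Let $(\rho,u)$ be a Leray--Hopf solution with data \eqref{eq:data}.
\begin{itemize}
\item[(i)] If $0<t\le T$ and $\varphi\in W^{1,1}(0,t;L^1)\cap L^1(0,t;H^1)$, then
\eqref{eq:mass} holds.
\item[(ii)] If $\psi\in W^{1,1}(0,T;L^2)\cap L^{2/(1-\theta)}(0,T;H^1_\sigma)$, then
\eqref{eq:mom} holds for almost every $t<T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By cut-off and mollification, $C_c^\infty([0,t]\times\R^d)$ is dense in the
given space. Each term of \eqref{eq:mass} is continuous on that space, because
$\rho$ is bounded and $\rho u\in L^\infty(0,T;L^2)$.

(ii) Reflecting at $0$ and $T$ and mollifying in time, we approximate $\psi$ in the
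given space by elements of $C^1([0,T];H^1_\sigma)$. These are in turn limits of
polynomials in $t$ with coefficients in $C^\infty_{c,\sigma}(\R^d)$, for which
\eqref{eq:mom} holds. By \eqref{eq:exp}, \eqref{eq:interp} and
Lemma \ref{lem:coercive},
\[
\norm{\rho u\otimes u}_2\le\norm{\rho u}_p\norm u_q
\le C\norm u_{H^1}^{1+\theta}\in L^{2/(1+\theta)}(0,T).
\]
As $2/(1+\theta)$ is conjugate to $2/(1-\theta)$, the convective term passes to the
limit. So do the other terms, since $\rho u\in L^\infty(0,T;L^2)$,
$\nabla u\in L^2(0,T;L^2)$ and $W^{1,1}(0,T;L^2)\hookrightarrow C([0,T];L^2)$.
\end{proof}

From now on, $(\rho_1,u_1)$ and $(\rho_2,u_2)$ are as in Theorem \ref{thm:main}.
Lemma \ref{lem:strong} shows that
\begin{equation}\label{eq:u2}
\begin{gathered}
u_2\in L^{2/(1-\theta)}(0,T;H^1)\cap L^2(0,T;L^\infty),\\
t^{1-\eta/2}\dot u_2\in L^2(0,T;H^1),\qquad \nabla u_2\in L^1(0,T;L^\infty).
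\end{gathered}
\end{equation}
Thus $u_2$ is a divergence-free field in $L^1(0,T;W^{1,\infty})$. By the
Cauchy--Lipschitz theorem it has a unique flow. We write $X(t,s,x)$ for the position
at time $t$ of the trajectory that passes through $x$ at time $s$. The maps
$X(t,s,\cdot)$ preserve Lebesgue measure, and their Lipschitz constants are at most
$\exp\int_0^T\norm{\nabla u_2}_\infty\dd\tau$.

\begin{lemma}\label{lem:transport}
Let $0<t\le T$, $f\in C_c^\infty(\R^d)$ and $\varphi(s,x)=f(X(t,s,x))$. Then
\begin{equation}\label{eq:dual}
\int\rho_2(t)f=\int\rho_0\varphi(0),\qquad
\int\delta\rho(t)f=\int_0^t\!\!\int\rho_1\delta u\cdot\nabla\varphi\dd s.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\varphi(s,\cdot)$ are uniformly Lipschitz and supported in a fixed
ball. Since $\varphi$ is constant along trajectories,
$|\varphi(s',x)-\varphi(s,x)|\le C\int_s^{s'}\norm{u_2}_\infty\dd\tau$ for $s<s'$,
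and $\partial_s\varphi=-u_2\cdot\nabla\varphi$ almost everywhere. So
Lemma \ref{lem:test}(i) applies and yields
\[
\int\rho_i(t)f=\int\rho_0\varphi(0)
+\int_0^t\!\!\int\rho_i(u_i-u_2)\cdot\nabla\varphi\dd s,\qquad i=1,2.
\]
Both identities follow.
\end{proof}

\begin{lemma}\label{lem:admissible}
The functions $\varphi=\frac12|u_2|^2$ and $\psi=u_2$ satisfy the hypotheses of
Lemma \ref{lem:test}, and $u_2(0)=u_0$.
\end{lemma}

\begin{proof}
For $f\ge0$, the first identity in \eqref{eq:dual} gives
$\int\rho_2(t)f\ge c_0\int\varphi(0)=c_0\int f$. Hence $\rho_2\ge c_0$, and
\eqref{eq:strong} yields $t^{(1-\eta)/2}\partial_tu_2\in L^2(0,T;L^2)$. As $\eta>0$,
we get $u_2\in W^{1,1}(0,T;L^2)$, and so $|u_2|^2\in W^{1,1}(0,T;L^1)$. The remaining
hypotheses follow from \eqref{eq:u2} and
$\norm{|u_2|^2}_{H^1}\le C\norm{u_2}_\infty\norm{u_2}_{H^1}$.

Now let $t\to0$ in \eqref{eq:mom} for $(\rho_2,u_2)$. Since $u_2\in C([0,T];L^2_\sigma)$
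and $\rho_2$ is weakly-$*$ continuous, $\int\rho_0(u_2(0)-u_0)\cdot w=0$ for all
$w\in C^\infty_{c,\sigma}(\R^d)$. By density we may take $w=u_2(0)-u_0$, which gives
$u_2(0)=u_0$.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:wsu}

\subsection{The relative energy inequality}

\begin{lemma}\label{lem:rel}
For almost every $t\in(0,T)$,
\begin{equation}\label{eq:rel}
\frac12\norm{(\sqrt{\rho_1}\,\delta u)(t)}_2^2
+\nu\int_0^t\norm{\nabla\delta u}_2^2\dd s
\le-\int_0^t\!\!\int\big(\rho_1\,\delta u\cdot\nabla u_2
+\delta\rho\,\dot u_2\big)\cdot\delta u\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\partial_tu_2+u_1\cdot\nabla u_2=\dot u_2+\delta u\cdot\nabla u_2$. By
Lemma \ref{lem:admissible}, we may test the equations for $(\rho_1,u_1)$ with
$\frac12|u_2|^2$ and $u_2$:
\begin{align*}
\frac12\int(\rho_1|u_2|^2)(t)&=\frac12\int\rho_0|u_0|^2
+\int_0^t\!\!\int\rho_1u_2\cdot a\dd s,\\
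\int(\rho_1u_1\cdot u_2)(t)&=\int\rho_0|u_0|^2
+\int_0^t\!\!\int\big(\rho_1u_1\cdot a-\nu\nabla u_1:\nabla u_2\big)\dd s.
\end{align*}
Add the first identity to \eqref{eq:energy} for $(\rho_1,u_1)$ and subtract the
second. The result is
\[
\frac12\norm{(\sqrt{\rho_1}\,\delta u)(t)}_2^2
+\nu\int_0^t\!\!\int\nabla u_1:\nabla\delta u\dd s
\le-\int_0^t\!\!\int\rho_1a\cdot\delta u\dd s.
\]
At almost every time $\delta u\in H^1_\sigma$, by Lemma \ref{lem:coercive}. Pairing
it with the equation \eqref{eq:stokes} for $u_2$ gives
\[
\nu\int\nabla u_1:\nabla\delta u
=\nu\norm{\nabla\delta u}_2^2-\nu\int\Delta u_2\cdot\delta u
=\nu\norm{\nabla\delta u}_2^2-\int\rho_2\dot u_2\cdot\delta u.
\]
Substituting this in the previous inequality proves \eqref{eq:rel}.
\end{proof}

\subsection{Stability of the density}
The function
\[
Y(t)=\esssup_{0<s<t}\norm{(\sqrt{\rho_1}\,\delta u)(s)}_2^2
+\int_0^t\norm{\nabla\delta u}_2^2\dd s
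\]
is nondecreasing on $(0,T]$, and it is bounded because $u_2\in C([0,T];L^2)$.
Lemma \ref{lem:coercive} for $\rho_1$ gives
\begin{equation}\label{eq:H1}
\int_0^t\norm{\delta u}_{H^1}^2\dd s\le CY(t).
\end{equation}

\begin{proposition}\label{prop:density}
For all $t\in(0,T]$ and all vector fields $g,h\in H^1$,
\[
\Big|\int\delta\rho(t)\,g\cdot h\Big|
\le Ct^{1-\eta/2}\,Y(t)^{1/2}\norm g_{H^1}\norm h_{H^1}.
\]
\end{proposition}

\begin{proof}
As $\delta\rho$ is bounded, we may assume by density that $g,h\in C_c^\infty$. Apply
Lemma \ref{lem:transport} with $f=g\cdot h$. The flow is Lipschitz and preserves
measure, so $\norm{\nabla\varphi(s)}_{p'}\le C\norm{\nabla f}_{p'}$. By
\eqref{eq:dual} and \eqref{eq:product},
\[
\Big|\int\delta\rho(t)\,g\cdot h\Big|
\le C\norm g_{H^1}\norm h_{H^1}\int_0^t\norm{\rho_1\delta u}_p\dd s.
\]
By \eqref{eq:interp}, H\"older's inequality in time and \eqref{eq:H1},
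\[
\int_0^t\norm{\rho_1\delta u}_p\dd s
\le CY(t)^{(1-\theta)/2}\int_0^t\norm{\delta u}_{H^1}^\theta\dd s
\le Ct^{1-\theta/2}\,Y(t)^{1/2}.
\]
Finally, $t^{1-\theta/2}\le Ct^{1-\eta/2}$ because $\theta<\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:u2}, the function
\[
\Lambda(s)=\norm{\nabla u_2(s)}_\infty+s^{2-\eta}\norm{\dot u_2(s)}_{H^1}^2
\]
is integrable on $(0,T)$. We bound the right-hand side of \eqref{eq:rel} using
Proposition \ref{prop:density} with $g=\dot u_2(s)$ and $h=\delta u(s)$, and take the
essential supremum in time. With the Cauchy--Schwarz inequality and \eqref{eq:H1}, we
obtain for every $t\le T$
\begin{align*}
Y(t)&\le C\int_0^t\Lambda Y\dd s
+C\int_0^t(\Lambda Y)^{1/2}\norm{\delta u}_{H^1}\dd s\\
&\le C\int_0^t\Lambda Y\dd s+C\Big(\int_0^t\Lambda Y\dd s\Big)^{1/2}Y(t)^{1/2}.
\end{align*}
Hence $Y(t)\le C\int_0^t\Lambda Y\dd s$, and $Y\equiv0$ by Gr\"onwall's lemma. On
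$(0,T)\times\R^d$ we now have $\delta u=0$ by \eqref{eq:H1} and $\delta\rho=0$ by
\eqref{eq:dual}. Letting $T\uparrow T^*$ finishes the proof.\qed

\appendix

\section{Additional estimates for strong solutions}\label{app}

\begin{lemma}\label{lem:strong}
The strong solution satisfies \eqref{eq:u2}. Moreover, if $\mathbb P$ denotes the
orthogonal projection of $L^2$ onto $L^2_\sigma$, then
\begin{equation}\label{eq:stokes}
\nu\Delta u_2=\mathbb P(\rho_2\dot u_2)\qquad\text{for almost every }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $2$.

\textbf{Step 1.} (Velocity and material derivative) Apply Lemma \ref{lem:coercive} to
$u(t)$ and to $\partial_tu(t)$. Since $\eta\le1$, the bounds \eqref{eq:strong} give
\[
\norm u_{H^1}^2\le Ct^{\eta-1},\qquad \norm u_{H^2}^2\le Ct^{\eta-2},\qquad
\int_0^T\big(t^{1-\eta}\norm u_{H^2}^2
+t^{2-\eta}\norm{\partial_tu}_{H^1}^2\big)\dd t<\infty.
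\]
As $\theta<\eta$, the first bound implies $u\in L^{2/(1-\theta)}(0,T;H^1)$. By
\eqref{eq:exp} and \eqref{eq:interp},
\[
\norm u_\infty^2\le C\norm u_{W^{1,p}}^2
\le C\norm u_{H^1}^{2(1-\theta)}\norm u_{H^2}^{2\theta}
\le Ct^{\eta-\theta-1}\in L^1(0,T).
\]
Furthermore,
\[
\norm{u\cdot\nabla u}_{H^1}
\le C\big(\norm u_\infty\norm{\nabla u}_{H^1}+\norm{\nabla u}_p\norm{\nabla u}_q\big)
\le C\norm u_{W^{1,p}}\norm u_{H^2}.
\]
Thus $t^{2-\eta}\norm{u\cdot\nabla u}_{H^1}^2\le Ct^{\eta-\theta-1}$, and
$t^{1-\eta/2}\dot u\in L^2(0,T;H^1)$.

\textbf{Step 2.} (The equation) Let $\psi\in C^\infty_{c,\sigma}((0,T)\times\R^d)$.
Since $u\in H^1(\varepsilon,T;H^1)$ for every $\varepsilon>0$,
Lemma \ref{lem:test}(i) allows $\varphi=u\cdot\psi$ in \eqref{eq:mass}. Subtracting
\eqref{eq:mom}, we find
\[
\int_0^T\!\!\int(\rho\dot u-\nu\Delta u)\cdot\psi\dd t=0.
\]
This proves \eqref{eq:stokes}, because $\Delta u(t)\in L^2_\sigma$.

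\textbf{Step 3.} (Lipschitz bound) The entries of $\nabla^2\Delta^{-1}\mathbb P$ are
polynomials in the Riesz transforms. Hence \eqref{eq:stokes} gives
$\norm{\nabla^2u}_q\le C\norm{\rho\dot u}_q\le C\norm{\dot u}_{H^1}$. By Step 1, the
function
\[
G(t)=t^{(1-\eta)/2}\norm u_{H^2}+t^{1-\eta/2}\norm{\dot u}_{H^1}
\]
belongs to $L^2(0,T)$. Using \eqref{eq:exp} and \eqref{eq:interp} once more,
\[
\norm{\nabla u}_\infty\le C\norm{\nabla u}_{W^{1,p}}
\le C\norm u_{H^2}^{1-\theta}\big(\norm u_{H^2}+\norm{\dot u}_{H^1}\big)^\theta
\le Ct^{(\eta-\theta-1)/2}\,G(t).
\]
Both factors on the right lie in $L^2(0,T)$, so $\nabla u\in L^1(0,T;L^\infty)$.
\end{proof}

\end{document}
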